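\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Embeddings into Symplectic Affine Space]
{Classification of Embeddings of Affine Varieties into Symplectic Affine Space}
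\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a smooth affine variety of dimension $d\geq 3$ and let $n\geq 3d/2$.
We show that the closed embeddings of $Z$ into $\CC^{2n}$, up to polynomial
symplectomorphisms, correspond bijectively to the $1$-forms on $Z$ modulo
exact forms. For even $d$ the bound on $n$ is optimal. We also show that for
every $n$ all embeddings of the affine line into $\CC^{2n}$ are
symplectically equivalent.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. All embeddings are closed and algebraic, and $Z$ always
denotes a smooth irreducible affine variety of dimension $d\geq 1$. We equip
$\CC^{2n}$ with coordinates $Q_1,\dots,Q_n,P_1,\dots,P_n$ and with the forms
\[
	\lambda=P_1\,dQ_1+\dots+P_n\,dQ_n \, , \qquad \omega=d\lambda \, .
\]
A \emph{symplectomorphism} is a polynomial automorphism of $\CC^{2n}$ that
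preserves $\omega$. Two morphisms $f,f'\colon Z\to\CC^{2n}$ are called
\emph{equivalent} if $f'=\varphi\circ f$ for a symplectomorphism $\varphi$.
The form $\varphi^*\lambda-\lambda$ is closed and hence exact. Therefore
equivalent morphisms have the same \emph{Liouville class}
\[
	[f^*\lambda]\in\Omega^1(Z)/d\OOO(Z) \, .
\]
Our main theorem says that for $n$ at least about $3d/2$ this is the only
invariant of an embedding, and that it can be prescribed freely.

\begin{theorem}\label{thm:main}
Assume that $n\geq 3d/2$ and $n\geq d+2$. Then the Liouville class defines a
bijection from the set of equivalence classes of embeddings $Z\to\CC^{2n}$
onto $\Omega^1(Z)/d\OOO(Z)$.
\end{theorem}

For $d\geq 3$ the second inequality follows from the first. Surjectivity holds
already for $n\geq\max(\lfloor 3d/2\rfloor,d+1)$; see
Proposition~\ref{prop:existence}. For every $d\geq2$ there is a $Z$ for which
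it fails whenever $n<\lfloor 3d/2\rfloor$; see Example~\ref{ex:optimal}. So the
bound for existence is optimal for all $d\geq 2$, and the bound in
Theorem~\ref{thm:main} is optimal for all even $d\geq 4$.

The cohomology of $Z$ is computed by its algebraic de Rham complex. Hence we
get the following consequences.

\begin{corollary}\label{cor:main}
Assume that $n\geq 3d/2$ and $n\geq d+2$.
\begin{enumerate}[$i)$]
\item An isomorphism $h\colon Z\to Z'$ between smooth irreducible closed
$d$-dimensional subvarieties of $\CC^{2n}$ extends to a symplectomorphism if
and only if $h^*(\lambda|_{Z'})-\lambda|_Z$ is exact. If $H^1(Z,\CC)=0$, this
just means that $h^*(\omega|_{Z'})=\omega|_Z$.
\item The equivalence classes of isotropic embeddings $Z\to\CC^{2n}$, i.e.\ of
those with $f^*\omega=0$, correspond bijectively to $H^1(Z,\CC)$.
\end{enumerate}
\end{corollary}

For the affine line no assumption on $n$ is needed.

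\begin{theorem}\label{thm:line}
For every $n\geq1$, any two embeddings $\CC\to\CC^{2n}$ are equivalent.
\end{theorem}

We now describe the background. The classical extension problem asks when two
embeddings of $Z$ into $\CC^N$ differ by a polynomial automorphism; see
Kraft's survey~\cite{Kr}. They always do for the line in the plane, by the
Abhyankar--Moh--Suzuki Theorem~\cite{AM,Su}. They also do if $N\geq 2d+2$, by
work of Jelonek, Kaliman, Nori and Srinivas~\cite{Je,Ka,Sr}. The latter bound
has recently been shown to be sharp~\cite{ZC}. Other targets were studied by
Feller and van Santen~\cite{FS} and by Kaliman~\cite{Ka2}. None of these
results gives automorphisms that preserve a symplectic form in dimension
greater than two.

For symplectomorphisms, the local version of the extension problem is answered
by the Darboux--Givental Theorem: the germ of a submanifold is determined, up
to local symplectomorphisms, by the restriction of $\omega$; see~\cite{AG}. In
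the $C^\infty$ category there are Gromov's $h$-principles for isotropic and
isosymplectic embeddings~\cite{Gr}. For polynomial symplectomorphisms with
$n\geq2$, the closest earlier result that we know is due to Janeczko and
Jelonek~\cite{JJ}. They proved that symplectomorphisms act $k$-transitively on
$\CC^{2n}$ for all $k$, which settles the problem for finite sets.
Corollary~\ref{cor:main} settles it for subvarieties of any dimension in the
stated range. It can be read as a global polynomial Darboux--Givental Theorem.

Our results leave some cases open. Example~\ref{ex:optimal} concerns
surjectivity only, and we do not determine the smallest $n$ for which the
Liouville class is a complete invariant. The first undecided case is the
following.

\begin{question}
Are two embeddings of a smooth affine curve into $\CC^4$ equivalent whenever
they have the same Liouville class?
\end{question}

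\subsection{Tools for the proof of Theorem~\ref{thm:main}}

We write a morphism $f\colon Z\to\CC^{2n}$ as $f=(q,p)$ and call
$q\colon Z\to\CC^n$ its \emph{Lagrangian projection}. Notation and some facts on
finite morphisms are collected in Section~\ref{sec:notation}.

As in~\cite{Ka,Sr,FS}, we combine generic projections with shears along their
fibers. A symplectic shear has the form $(Q,P)\mapsto(Q,P+\nabla H(Q))$. It
depends on only half of the coordinates, and it is effective when $q$ is an
embedding. Genericity guarantees this only for $n\geq 2d+1$.

To reach $3d/2$ we view $Z$ as a finite cover of $\CC^d$, embedded fiberwise
into a symplectic space of dimension $2(n-d)$. This viewpoint comes from the
embedding theorem of Eliashberg and Gromov for Stein manifolds~\cite{EG}. We
use different shears over different open subsets of $\CC^d$. We glue them by
Quillen's patching method~\cite{Qu}, which Bass, Connell and Wright~\cite{BCW}
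applied to polynomial automorphisms. These constructions are in
Section~\ref{sec:auto}. The generic projection results are in
Section~\ref{sec:generic}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

In Section~\ref{sec:existence} we fix $q$ and solve for $p$, so that $(q,p)$
has a given Liouville class. This is possible when the differential of $q$ has
corank at most one everywhere, and it gives surjectivity.

In Section~\ref{sec:reduction} we replace the components of one Lagrangian
projection by those of another, one at a time. This reduces injectivity to the
case of two embeddings with the same Lagrangian projection.

That case is the main step and is treated in Section~\ref{sec:same}. We join
the two embeddings by straight paths. We show that each path is induced by
fiberwise symplectomorphisms locally on the base, and then we patch.

Theorem~\ref{thm:line} needs one more argument, for $n=2$. It is given in
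Section~\ref{sec:line}.

\section{Examples}\label{sec:examples}

The first example shows that the Liouville class contains more information
than the restriction of $\omega$.

\begin{example}
For $c\in\CC^*$, embed $\CC^*$ into $\CC^{2n}$ by $q_1=t$ and $p_1=c/t$, with
all other components zero. These embeddings are isotropic and differ by linear
automorphisms. Their Liouville classes are $[c\,dt/t]$, so they are pairwise
non-equivalent for every $n$.
\end{example}

The second example shows that our bounds are optimal. The idea of obstructing
embeddings by Chern classes in Chow groups is due to Bloch, Murthy and
Szpiro~\cite{BMS}.

\begin{example}\label{ex:optimal}
For $d\geq 2$ we construct a $Z$ that has no isotropic embedding into
$\CC^{2n}$ for $n<\lfloor 3d/2\rfloor$.

Let $E$ be an elliptic curve over $\overline{\QQ}$. Put $X=E^d$ and
$Y=(E\setminus\{0\})^d$. An embedding of $K=\overline{\QQ}(X)$ into $\CC$ over
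$\overline{\QQ}$ defines a complex point $y=(y_1,\dots,y_d)$ of $Y$. The class
of $y$ in $\CH_0(Y_\CC)$ has infinite order, by the argument of Bloch and
Srinivas~\cite{BS}, which we recall. The kernel of
$\CH_0(Y_K)\to\CH_0(Y_\CC)$ is torsion. So if $[y]$ were torsion, a non-zero
multiple of the diagonal of $X$ would be rationally equivalent to a cycle
supported on $(D\times X)\cup(X\times D)$ for some divisor $D$. Such a
correspondence acts as zero on holomorphic $d$-forms. This is impossible,
since $X$ carries a non-zero one.

Let $L$ be the line bundle $\OOO(y_1)\boxtimes\dots\boxtimes\OOO(y_d)$ on
$Y_\CC$. Then $c_1(L)^d=d!\,[y]$. Let $\pi\colon Z\to Y_\CC$ be the double cover
defined, inside the total space of $L$, by a generic section of
$L^{\otimes2}$. It is smooth, irreducible and affine. Put
$\ell=\pi^*c_1(L)$. Since $\pi_*(\ell^d)=2\,d!\,[y]$, the classes
$\ell,\dots,\ell^d$ have infinite order. The normal bundle of $Z$ in the total
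space of $L$ is $\pi^*L^{\otimes2}$, and $Y$ has trivial tangent bundle. Hence
$c(T_Z)=(1+\ell)/(1+2\ell)$.

For an isotropic embedding $Z\to\CC^{2n}$, the bundle $N=T_Z^\perp/T_Z$ has
rank $2(n-d)$, and
\[
	c(N)=\frac{1}{c(T_Z)\,c(T_Z^*)}=\frac{1-4\ell^2}{1-\ell^2}
	=1-3\ell^2-3\ell^4-\cdots \, .
\]
Thus $c_{2\lfloor d/2\rfloor}(N)\neq0$, which forces
$n-d\geq\lfloor d/2\rfloor$.
\end{example}

\section{Notation and generalities on finite morphisms}\label{sec:notation}

Throughout, $A=\OOO(Z)$ and $m=n-d$. The assumption of Theorem~\ref{thm:main}
reads
\begin{equation}\label{eq:range}
	2m\geq d \quad\text{and}\quad m\geq 2 \, .
\end{equation}
For $p,q\in A^l$ we write $p\cdot dq=\sum_i p_i\,dq_i$. A set of negative
dimension is empty. A property holds for \emph{generic} elements of an
irreducible variety if it holds on a dense open subset.

\subsection{Double points}
Let $Z^{[2]}$ be the Hilbert scheme of subschemes of $Z$ of length two. It has
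dimension $2d$. A point $\sigma$ of $Z^{[2]}$ is either a \emph{pair}
$\{x,x'\}$ of distinct points or a \emph{tangent line} $\CC\xi\subseteq T_xZ$.
For $a\in A$ we put $\Delta_\sigma a=a(x)-a(x')$ in the first case and
$\Delta_\sigma a=da(\xi)$ in the second. The linear form $\Delta_\sigma$ is
well defined up to a non-zero scalar. It is the map
$A\to\OOO(\sigma)/\CC$, so up to this scalar it depends algebraically on
$\sigma$. We apply it to tuples componentwise.

For a morphism $r\colon Z\to\CC^l$ we define the closed set
\[
	\Sigma(r)=\{\,\sigma\in Z^{[2]} \mid \Delta_\sigma r=0\,\} \, ,
\]
and we let $\Sigma^t(r)$ be the subset of tangent lines. A finite morphism $r$
is an embedding if and only if $\Sigma(r)$ is empty.

\subsection{Curvilinear morphisms}
We call $r$ \emph{curvilinear at} $x$ if $\dim\ker d_xr\leq1$, and
\emph{curvilinear} if this holds at all points. If $r$ is finite and
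curvilinear, then $\Sigma(r)\to\CC^l$, $\sigma\mapsto r(\sigma)$, is proper
with finite fibers and hence finite.

\begin{lemma}\label{lem:monogenic}
Let $B\subseteq\CC[r]\subseteq A$ be subalgebras such that $A$ is finite over
$B$, and let $\mm$ be a maximal ideal of $B$. If $r$ is curvilinear at all
points over $\mm$, then $A_\mm=B_\mm[r][y]$ for some $y\in A$.
\end{lemma}

\begin{proof}
Choose $y$ such that it separates the finitely many points $x$ over $\mm$ and
$dy$ is injective on each $\ker d_xr$. Then $(r,y)$ embeds the scheme-theoretic
fiber over $\mm$. Now apply Nakayama's Lemma.
\end{proof}

\begin{definition}
A morphism $q\colon Z\to\CC^n$ is \emph{good} if it is finite and curvilinear,
and if $\dim\Sigma(q)\leq d-m$ and $\dim\Sigma^t(q)\leq d-m-1$.
\end{definition}

\section{Construction of symplectomorphisms}\label{sec:auto}

\subsection{Shears over a base ring}
Let $R$ be a $\CC$-algebra and let $l\geq1$. Consider affine $(2l+1)$-space
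over $R$, with coordinates $U=(U_1,\dots,U_l)$, $V=(V_1,\dots,V_l)$ and $T$.
Let $\GGG_l(R)$ be the group of its $R$-automorphisms that have the form
\[
	(U,V,T)\mapsto\big(\alpha(U,V),\,T+S(U,V)\big)
\]
and preserve the relative form $V\cdot dU-dT$. This group contains
\begin{itemize}
\item the \emph{shears} $(U,V,T)\mapsto(U,V+\nabla H,T+H)$ for $H\in R[U]$,
\item the \emph{linear changes} $(U,V,T)\mapsto(gU,(g^{-1})^{\mathsf T}V,T)$
for $g\in\GL_l(\CC)$,
\item the \emph{swaps} $(U_j,V_j,T)\mapsto(V_j,-U_j,T-U_jV_j)$, which fix the
other coordinates.
\end{itemize}
Forgetting $T$ turns an element of $\GGG_n(\CC)$ into a symplectomorphism of
$\CC^{2n}$. We use the same three names for these symplectomorphisms.

Let $D$ be an $R$-algebra. The group $\GGG_l(R)$ acts on the points
$\gamma=(u,v,z)\in D^{2l+1}$, and this action preserves the form
\[
	\lambda(\gamma)=v\cdot du-dz\in\Omega_{D/R} \, .
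\]

\begin{lemma}\label{lem:shear}
Let $\gamma=(u,v,z)\in D^{2l+1}$ and assume that $R[u]=D$.
\begin{enumerate}[$i)$]
\item For every $j$ and every $a\in D$, the orbit of $\gamma$ contains a point
whose $U$-part is $u$ with $u_j$ replaced by $a$.
\item The orbit of $\gamma$ contains every point $\gamma'=(u,v',z')$ with
$\lambda(\gamma')=\lambda(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ Choose $H\in R[U]$ with $(\partial H/\partial U_j)(u)=a-v_j$. Apply the
shear of $H$ and then the $j$-th swap.

$ii)$ After a shear with $H(u)=z'-z$ we may assume that $z'=z$. Then
$(v'-v)\cdot du=0$. Let $I$ be the kernel of $R[U]\to D$. The conormal sequence
$I\to D^l\to\Omega_{D/R}$ is exact, so $v'-v=(\nabla H)(u)$ for some $H\in I$.
The shear of this $H$ maps $\gamma$ to $\gamma'$.
\end{proof}

\subsection{Patching}\label{sec:patching}
Let $B=\CC[Q_1,\dots,Q_d]$. We split the components of a morphism $f=(q,p)$ as
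\[
	q=(b,u) \, , \quad p=(w,v) \qquad\text{with } b,w\in A^d \text{ and } u,v\in A^m \, .
\]
In this subsection we assume that $b$ is finite. We regard $B$ as a subring of
$A$ via $b$.

\begin{lemma}\label{lem:lift}
Let $f=(b,u,w,v)$ and $f'=(b,u',w',v')$, and let $z,z'\in A$ satisfy
$f^*\lambda-dz=f'^*\lambda-dz'$. If an element of $\GGG_m(B)$ maps $(u,v,z)$ to
$(u',v',z')$, then $f$ and $f'$ are equivalent.
\end{lemma}

\begin{proof}
Write the coordinates of $\CC^{2n}$ as $(Q_1,\dots,Q_d,U)$ and
$(P_1,\dots,P_d,V)$. Let $(\alpha,S)$ be the given element. In terms of
absolute differentials, there are $C_1,\dots,C_d\in B[U,V]$ with
\[
	\alpha^*(V\cdot dU)=V\cdot dU+dS+\sum_{i=1}^d C_i\,dQ_i \, .
\]
Let $\varphi$ be the automorphism of $\CC^{2n}$ that acts by $\alpha$ on
$(U,V)$ and by $(Q_i,P_i)\mapsto(Q_i,P_i-C_i)$ for $i\leq d$. Then
$\varphi^*\lambda=\lambda+dS$, so $\varphi$ is a symplectomorphism. We have
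$\varphi\circ f=(b,u',w'',v')$ for some $w''$, and
\[
	(\varphi\circ f)^*\lambda=f^*\lambda+d(z'-z)=f'^*\lambda \, .
\]
Hence $(w''-w')\cdot db=0$. The forms $db_1,\dots,db_d$ are linearly
independent over $A$, so $w''=w'$.
\end{proof}

Now suppose that $\delta\in A^n$ and $g\in A$ satisfy $\delta\cdot dq=dg$. For
$\theta\in\CC[Q]$ we define
\begin{equation}\label{eq:ftheta}
	f_\theta=\big(q,\ p+\theta(q)\,\delta+g\,(\nabla\theta)(q)\big) \, .
\end{equation}
Then $f_0=(q,p)$, $f_1=(q,p+\delta)$ and
$f_\theta^*\lambda=f^*\lambda+d(\theta(q)g)$. Let $\varepsilon\in A^m$ consist
of the last $m$ components of $\delta$, and put
\[
	\gamma(\tau)=(u,\,v+\tau\varepsilon,\,\tau g)\in A[\tau]^{2m+1} \, .
\]
In $\Omega_{A/B}$ we have $\varepsilon\cdot du=dg$. So the form
$\lambda(\gamma(\tau))=v\cdot du$ in $\Omega_{A[\tau]/B[\tau]}$ does not depend
on $\tau$.

\begin{lemma}\label{lem:patch}
Let $\mm$ be a maximal ideal of $B$. Assume that
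$\gamma(\tau)=\alpha(\tau)\gamma(0)$ for some
$\alpha(\tau)\in\GGG_m(B_\mm[\tau])$. Then there is a $c\in B\setminus\mm$ such
that $f_\theta$ and $f_{\theta+c\eta}$ are equivalent for all
$\theta,\eta\in B$.
\end{lemma}

\begin{proof}
The element $\psi(\tau,s)=\alpha(\tau+s)\alpha(\tau)^{-1}$ of
$\GGG_m(B_\mm[\tau,s])$ maps $\gamma(\tau)$ to $\gamma(\tau+s)$. Both $\psi$ and
$\psi^{-1}$ are the identity modulo $s$. Let $c\in B\setminus\mm$ be a common
denominator of their coefficients. Then $\psi(\tau,cs)\in\GGG_m(B[\tau,s])$.
Since $A\to A_\mm$ is injective, $\psi(\theta,c\eta)\in\GGG_m(B)$ maps
$\gamma(\theta)$ to $\gamma(\theta+c\eta)$ in $A^{2m+1}$.

For $\theta\in B$ the last $m$ components of $\nabla\theta$ vanish, so the
$(U,V)$-part of $f_\theta$ is $(u,v+\theta\varepsilon)$. Thus
Lemma~\ref{lem:lift} applies, with $z=\theta g$ and $z'=(\theta+c\eta)g$.
\end{proof}

\section{Generic projection results}\label{sec:generic}

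We use Kleiman's Theorem~\cite[Theorem~2]{Kl} in the following form. Let a
connected algebraic group act transitively on a variety $M$. Let $X\to M$ be a
morphism and let $W\subseteq M$ be a subvariety of codimension $e$. Then the
preimage in $X$ of a generic translate of $W$ has dimension at most
$\dim X-e$. We also use that the linear maps $\CC^i\to\CC^j$ of rank at most
$k$ have codimension $(i-k)(j-k)$ for $0\leq k\leq\min(i,j)$.

\begin{lemma}\label{lem:good}
If $n\geq d$ and $2n>3d-4$, then there is a good morphism $Z\to\CC^n$.
\end{lemma}

\begin{proof}
Embed $Z$ into some $\CC^N$ and let $q$ be a generic linear projection to
$\CC^n$. It is finite since $n\geq d$. Annihilating a given non-zero vector is
a condition of codimension $n$ on the projection. This gives the bounds on
$\Sigma(q)$ and $\Sigma^t(q)$. Annihilating a given plane has codimension $2n$,
and the two-dimensional subspaces of the tangent spaces of $Z$ form a variety
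of dimension $3d-4$. So $q$ is curvilinear.
\end{proof}

For two embeddings $f=(q,p)$ and $f'=(q',p')$ we consider the mixed projections
\begin{align*}
	q^{(j)}&=(q'_1,\dots,q'_j,q_{j+1},\dots,q_n)\colon Z\to\CC^n
	&&(0\leq j\leq n) \, ,\\
	r^{(j)}&=(q'_1,\dots,q'_{j-1},q_{j+1},\dots,q_n)\colon Z\to\CC^{n-1}
	&&(1\leq j\leq n) \, .
\end{align*}

\begin{proposition}\label{prop:mixed}
Assume~\eqref{eq:range}. After composing $f$ and $f'$ with a generic pair of
elements of $\Sp_{2n}$, all $r^{(j)}$ are finite and curvilinear and all
$q^{(j)}$ are good.
\end{proposition}

\begin{proof}
The group $G=\Sp_{2n}\times\Sp_{2n}$ acts transitively on
$\PP^{2n-1}\times\PP^{2n-1}$.

Let $\overline Z$ be the closure of the image of $(f,f')$ in
$\PP^{2n}\times\PP^{2n}$. Since $f$ and $f'$ are proper, the boundary
$\overline Z\setminus Z$ lies in the product of the two hyperplanes at
infinity. It has dimension $d-1$. In this product, the linear forms that define
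$r^{(j)}$ cut out a subvariety of codimension $n-1>d-1$. By Kleiman's Theorem
we may assume that this subvariety misses the boundary. Then at each boundary
point some component of $r^{(j)}$ takes the value $\infty$. So $r^{(j)}$ is
proper and hence finite.

Next, apply Kleiman's Theorem to the morphism
$\sigma\mapsto([\Delta_\sigma f],[\Delta_\sigma f'])$ on $Z^{[2]}$ and on the
divisor of tangent lines. This gives the required bounds on $\Sigma(q^{(j)})$
and $\Sigma^t(q^{(j)})$.

It remains to show that $r^{(j)}$ is curvilinear. By Witt's Theorem, the orbits
of $\Sp_{2n}$ on linearly independent pairs $(\xi_1,\xi_2)$ of vectors are the
level sets of $\omega(\xi_1,\xi_2)$. Let $F\subseteq\CC^{2n}$ be the common
kernel of $l\leq n-1$ of the coordinates $Q_i$. Then $\omega|_F\neq0$, so
$F\times F$ meets every orbit in codimension $2l$. Therefore the planes
contained in $F$ have codimension $2l$ in each of the two orbits of $\Sp_{2n}$
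on the Grassmannian $\Gr_2(\CC^{2n})$.

Stratify the variety of two-dimensional subspaces of the tangent spaces of $Z$
by the orbits of their images under $df$ and $df'$, and apply Kleiman's Theorem
to each stratum. It follows that the subspaces annihilated by $dr^{(j)}$ form a
set of dimension at most $3d-4-2(n-1)<0$.

Finally, each $q^{(j)}$ contains the components of some $r^{(i)}$. So it is
finite and curvilinear as well.
\end{proof}

\section{Embeddings with prescribed Liouville class}\label{sec:existence}

The next lemma provides many solutions $p$ for a given projection. Its local
part is the integration by which one constructs isotropic maps of corank one,
such as Givental's open Whitney umbrella~\cite{Gi}.

\begin{lemma}\label{lem:momenta}
Let $r\colon Z\to\CC^l$ be finite and curvilinear, and let $\mu\in\Omega^1(Z)$.
Then there is a non-empty finite-dimensional affine subspace
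$\mathcal A\subseteq A^l$ with the following properties.
\begin{enumerate}[$i)$]
\item For all $p\in\mathcal A$ the form $p\cdot dr-\mu$ is exact.
\item For $\sigma\in\Sigma(r)$, the affine map
$\Delta_\sigma\colon\mathcal A\to\CC^l$ has rank $l$ if $\sigma$ is a pair. It
has rank at least $l-d+1$ if $\sigma$ is a tangent line.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\OOO(\CC^l)$ act on $A$ via $r$, and let $\nn$ be a maximal ideal of
$C$. By Lemma~\ref{lem:monogenic}, $A_\nn$ is generated over $C_\nn$ by one
element $y$. So every element of $\Omega_{A_\nn/C_\nn}$ has the form
$F(y)\,dy$ for a polynomial $F$ over $C_\nn$, and such a form is exact. Thus
the $C$-linear map $d\colon A\to\Omega_{A/C}$ is surjective. This gives a
$p^0\in A^l$ such that $p^0\cdot dr-\mu$ is exact.

We now consider the solutions of the homogeneous equation,
\[
	M=\{\,(\delta,g)\in A^l\oplus A \mid \delta\cdot dr=dg\,\} \, .
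\]
Make $A^l\oplus A$ a $C$-module by
$c\ast(\delta,g)=(c\delta+g\nabla c,\,cg)$. This module is an extension of $A$
by $A^l$, so it is finitely generated. Since $\nabla$ maps $\nn^{k+1}$ into
$\nn^kC^l$, its $\nn$-adic topology is the usual one. The map
$(\delta,g)\mapsto\delta\cdot dr-dg$ to $\Omega^1(Z)$ is $C$-linear, with
kernel $M$. Completion is exact on finitely generated modules. Hence any formal
solutions at the points of a fiber of $r$ can be approximated simultaneously,
to any order, by an element of $M$.

Let $\sigma=\{x,x'\}\in\Sigma(r)$ be a pair. For $e\in\CC^l$, take the solution
$(e,e\cdot r)$ at $x$ and the zero solution at the other points of the fiber.
This shows that $(\delta,g)\mapsto\Delta_\sigma\delta$ has rank $l$ on $M$.

Let $\sigma\in\Sigma(r)$ be a tangent line at $x$. After renumbering, there are
formal coordinates $r_1,\dots,r_{d-1},y$ at $x$, and $\sigma$ is spanned by
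$\partial_y$. Choose formal functions $\delta_d,\dots,\delta_l$ arbitrarily.
Choose $g$ with $\partial_yg=\sum_{j\geq d}\delta_j\,\partial_yr_j$. Then
$dg-\sum_{j\geq d}\delta_j\,dr_j$ is a combination of $dr_1,\dots,dr_{d-1}$, and
its coefficients complete $\delta$ to a formal solution. So the rank at
$\sigma$ is at least $l-d+1$.

Rank is lower semicontinuous in $\sigma$. By quasi-compactness of the set of
pairs in $\Sigma(r)$ and of $\Sigma^t(r)$, one finite-dimensional subspace
$M_0\subseteq M$ attains these ranks at all $\sigma$. Put
$\mathcal A=\{\,p^0+\delta \mid (\delta,g)\in M_0\,\}$.
\end{proof}

We apply this lemma through the usual incidence count. Suppose that for each
$\sigma$ in a variety of dimension $e$, an algebraic condition on $(\sigma,p)$
has codimension greater than $e$ in $\mathcal A$. Then a generic
$p\in\mathcal A$ satisfies it for no $\sigma$.

\begin{proposition}\label{prop:existence}
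If $n\geq\lfloor 3d/2\rfloor$ and $n>d$, then every element of
$\Omega^1(Z)/d\OOO(Z)$ is the Liouville class of an embedding
$Z\to\CC^{2n}$.
\end{proposition}

\begin{proof}
Choose a good $q$ by Lemma~\ref{lem:good}, and apply Lemma~\ref{lem:momenta} to
$q$ and a representative of the given class. For a pair $\sigma\in\Sigma(q)$,
the condition $\Delta_\sigma p=0$ has codimension $n>d-m$. For a tangent line it
has codimension at least $m+1$, and $m+1>d-m-1$ because $2m\geq d-1$. So for
generic $p\in\mathcal A$ the finite morphism $(q,p)$ is an embedding.
\end{proof}

\section{Reduction to embeddings with the same Lagrangian projection}
\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:main} from the following special
case, which is proved in Section~\ref{sec:same}.

\begin{proposition}\label{prop:key}
Assume~\eqref{eq:range} and let $q$ be good. Then two embeddings $(q,p)$ and
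$(q,p')$ with the same Liouville class are equivalent.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Surjectivity is Proposition~\ref{prop:existence}. Let $f=(q,p)$ and
$f'=(q',p')$ be embeddings with the same Liouville class $[\mu]$. We may assume
that they are as in Proposition~\ref{prop:mixed}. Let $\mathcal E_j$ be the set
of embeddings with Liouville class $[\mu]$ and Lagrangian projection $q^{(j)}$.
Then $f\in\mathcal E_0$ and $f'\in\mathcal E_n$. By
Proposition~\ref{prop:key}, any two elements of $\mathcal E_j$ are equivalent.
So it suffices to find, for each $j\geq1$, an element of $\mathcal E_{j-1}$ that
is equivalent to an element of $\mathcal E_j$.

Apply Lemma~\ref{lem:momenta} to $r^{(j)}$ and the form $\mu-q'_j\,dq_j$. Note
that $\Sigma(q^{(j-1)})\subseteq\Sigma(r^{(j)})$. For
$\sigma\in\Sigma(q^{(j-1)})$, the vanishing of $\Delta_\sigma$ has codimension
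$n-1>d-m$ in $\mathcal A$ if $\sigma$ is a pair. It has codimension at least
$m>d-m-1$ if $\sigma$ is a tangent line. So a generic element of $\mathcal A$
is annihilated by none of these $\Delta_\sigma$.

Insert $q'_j$ at the $j$-th place of this element, and call the result
$\tilde p\in A^n$. Then $(q^{(j-1)},\tilde p)$ belongs to $\mathcal E_{j-1}$,
and the $j$-th swap maps it to an element of $\mathcal E_j$.
\end{proof}

\section{Embeddings with the same Lagrangian projection}\label{sec:same}

We first give a criterion for the hypothesis of Lemma~\ref{lem:patch}. Then we
choose coordinates in which the criterion applies, and finally we prove
Proposition~\ref{prop:key}.

\subsection{Straight paths are locally trivial}
We use the notation of Subsection~\ref{sec:patching}. In particular, $b$ is
finite.

\begin{lemma}\label{lem:local}
Let $m\geq2$, let $q=(b,u)$ be curvilinear, and let $\mm$ be a maximal ideal
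of $B$. Assume that
\begin{enumerate}[$i)$]
\item $\dim\ker d_xb\leq m-1$ for all $x\in Z$ over $\mm$;
\item $\Delta_\sigma v$ and $\Delta_\sigma\varepsilon$ are linearly independent
for all $\sigma\in\Sigma(q)$ over $\mm$.
\end{enumerate}
Then $\gamma(\tau)$ and $\gamma(0)$ lie in the same orbit of
$\GGG_m(B_\mm[\tau])$.
\end{lemma}

\begin{proof}
For any $\alpha(\tau)\in\GGG_m(B_\mm[\tau])$, it suffices to prove the
conclusion for $\alpha(\tau)\gamma(\tau)$ in place of $\gamma(\tau)$. We use
this freedom to make the $U$-part generate $A_\mm[\tau]$, and then to make it
independent of $\tau$. Put
\[
	r=(b,u_1,\dots,u_{m-2}) \, , \qquad
	D_\sigma=\det\begin{pmatrix}
	\Delta_\sigma v_{m-1}&\Delta_\sigma v_m\\
	\Delta_\sigma\varepsilon_{m-1}&\Delta_\sigma\varepsilon_m
	\end{pmatrix} .
\]

\emph{Step 1. We may assume that $r$ is curvilinear over $\mm$ and that
$D_\sigma\neq0$ for all $\sigma\in\Sigma(r)$ over $\mm$.}
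Over $\mm$ there are only finitely many points of $Z$ and of $\Sigma(q)$. Apply
a generic linear change in $\GGG_m(\CC)$. At the points $x$ over $\mm$ we then
have, by $i)$,
\[
	\rk d_xr=\min(\rk d_xq,\ \rk d_xb+m-2)\geq d-1 \, .
\]
By $ii)$ we also have $D_\sigma\neq0$ for all $\sigma\in\Sigma(q)$ over $\mm$.

There remain finitely many $\sigma\in\Sigma(r)\setminus\Sigma(q)$ over $\mm$.
For these, the vector $e_\sigma=\Delta_\sigma(u_{m-1},u_m)$ is non-zero. Let
$H_0$ and $H_1$ be quadratic forms in $U_{m-1},U_m$ with Hessian matrices $S_0$
and $S_1$, and apply the shear of $H_0+\tau H_1$. The $V$-part still has the
form $v+\tau\varepsilon$, and the two rows of the matrix above change by
$S_0e_\sigma$ and $S_1e_\sigma$. For $\sigma\in\Sigma(q)$ nothing changes. For
each remaining $\sigma$ these two vectors can be arbitrary. So generic $H_0$
and $H_1$ give the claim.

\emph{Step 2. Put $a_1=v_{m-1}+\tau\varepsilon_{m-1}$ and
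$a_2=v_m+\tau\varepsilon_m$. Then $u_1,\dots,u_{m-2},a_1,a_2$ generate
$A_\mm[\tau]$ over $B_\mm[\tau]$.}
Let $C=B_\mm[u_1,\dots,u_{m-2}]$. By Lemma~\ref{lem:monogenic},
$A_\mm=C[y]$ for some $y$. Write $\Delta a=a\otimes1-1\otimes a$. The ideal $J$
of the diagonal in $A_\mm\otimes_CA_\mm$ is generated by $\Delta y$. So $J$ is
free of rank one over the ring
\[
	\Lambda=(A_\mm\otimes_CA_\mm)/\operatorname{Ann}(J) \, .
\]
Define $\partial a\in\Lambda$ by $\Delta a=\partial a\cdot\Delta y$.

The ring $\Lambda$ is finite over $B_\mm$, so its maximal ideals lie over
$\mm$. They are points in the support of $J$. Each of them is therefore either
a point $(x,x')$ with $x\neq x'$ and $r(x)=r(x')$, or a point $(x,x)$ with
$\ker d_xr\neq0$. In both cases it determines some $\sigma\in\Sigma(r)$, and
the value of $\partial a$ there is $\Delta_\sigma a/\Delta_\sigma y$. By Step~1
the element
\[
	\partial v_{m-1}\,\partial\varepsilon_m-\partial v_m\,\partial\varepsilon_{m-1}
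	=\partial a_1\,\partial\varepsilon_m-\partial a_2\,\partial\varepsilon_{m-1}
\]
is a unit of $\Lambda$. Hence $\Delta a_1$ and $\Delta a_2$ generate $J[\tau]$.
This says that the finite morphism defined by
$C[\tau,a_1,a_2]\subseteq A_\mm[\tau]$ is a monomorphism. A finite monomorphism
is a closed immersion, so the two rings are equal.

\emph{Step 3.} Apply the swaps with indices $m-1$ and $m$. The $U$-part becomes
$(u_1,\dots,u_{m-2},a_1,a_2)$. By Step~2 and Lemma~\ref{lem:shear}\,$i)$ we can
replace $a_2$ by $y$. The new $U$-part still generates $A_\mm[\tau]$, so we can
then replace $a_1$ by $0$. We arrive at a point $\gamma'(\tau)$ with $U$-part
$(u_1,\dots,u_{m-2},0,y)$. This $U$-part generates $A_\mm[\tau]$ and does not
depend on $\tau$. The form $\lambda(\gamma'(\tau))=\lambda(\gamma(\tau))$ does
not depend on $\tau$ either. By Lemma~\ref{lem:shear}\,$ii)$, the points
$\gamma'(\tau)$ and $\gamma'(0)$ lie in the same orbit.
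\end{proof}

\subsection{Choice of the base}
For $2m\geq d+2$, one generic choice of coordinates satisfies the hypotheses of
Lemma~\ref{lem:local} at all maximal ideals. For $2m=d$ and $2m=d+1$ we need
several choices. They will all have the same first two coordinates, which
allows us to patch over $\CC^2$.

\begin{lemma}\label{lem:base}
Assume~\eqref{eq:range} and $d\geq2$. Let $q$ be good, and let $p,\delta\in A^n$
be such that $\Delta_\sigma p$ and $\Delta_\sigma\delta$ are linearly
independent for all $\sigma\in\Sigma(q)$. After a generic linear change the
following holds.

For every $a\in\CC^2$ there are a linear change that fixes $Q_1$ and $Q_2$, and
a polynomial $h\in\CC[Q_1,Q_2]$ with $h(a)\neq0$, such that in the new
coordinates $b$ is finite and the hypotheses of Lemma~\ref{lem:local} hold for
all $\mm$ with $h\notin\mm$.
\end{lemma}

Here a linear change acts on $\delta$ in the same way as on $p$.

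\begin{proof}
Let $\Pi_\sigma$ be the plane spanned by $\Delta_\sigma p$ and
$\Delta_\sigma\delta$. Let $X\subseteq\PP^n\times\Gr_2(\CC^n)$ be the closure of
the image of $\Sigma(q)$ under $\sigma\mapsto(q(\sigma),\Pi_\sigma)$. Then
$\dim X\leq d-m\leq m$. Since $\Sigma(q)$ is finite over $\CC^n$, so is the part
of $X$ over $\CC^n$. Let $Q_0=0$ be the hyperplane at infinity. The part of $X$
over it has dimension at most $m-1$. By Kleiman's Theorem, a generic linear
change gives the following two properties.
\begin{enumerate}[(a)]
\item The set $X\cap\{Q_0=Q_1=Q_2=0\}$ has dimension at most $m-3$.
\item For all $(z,\Pi)\in X$, the projection to the last $n-2$ components is
injective on $\Pi$. Indeed, failure has codimension $n-3>d-m$.
\end{enumerate}

Fix $a=(a_1,a_2)$ and put $X_a=X\cap\{Q_1=a_1Q_0,\ Q_2=a_2Q_0\}$. The part of
$X_a$ over $\CC^n$ is affine. So every component of $X_a$ of positive dimension
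meets the set in (a), in codimension at most one. As $m\geq2$, we get
$\dim X_a\leq m-2$.

Now apply a generic linear change from the subgroup $\GL_{n-2}$ that acts on
the last $n-2$ coordinates. Since the first change was generic, the composite
still lies in any dense open subset of $\GL_n$ that was fixed in advance. In
particular, $b$ is finite.

We verify hypothesis $ii)$. Let $X'\subseteq X$ be the closed subset where the
projection to the last $m$ components is not injective on $\Pi$. This is a
condition of codimension at least $m-1$ in $\Gr_2(\CC^{n-2})$. By (b) and
Kleiman's Theorem, $X'$ misses $X_a$. In particular, $X'$ misses the set in
(a). So $(Q_0:Q_1:Q_2)$ is a morphism $X'\to\PP^2$, and its image is closed and
does not contain $a$.

We verify hypothesis $i)$. Let $Z'$ be the set of $x\in Z$ with
$\dim\ker d_xb\geq m$. At a point where $\rk d_xq=d$, this is a condition of
codimension $m^2$ on the linear change. At a point where $\rk d_xq=d-1$ it has
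codimension $m(m-1)$, and these points form a set of dimension at most
$d-m-1\leq m-1$. Since $d\leq2m$, the set $Z'$ is empty unless $(d,m)=(4,2)$.
In that case it is finite, and we claim that it misses the fiber of
$\beta=(q_1,q_2)$ over $a$.

This fiber has dimension two. The points with $\rk d_xq=3$ form a set of
dimension at most one. By the genericity of the first change, we have
$\rk d_x\beta=2$ at these points, and $\rk d_x\beta\geq1$ everywhere, with
equality in dimension at most one. The condition $\rk d_xb\leq2$ has codimension
$(\rk d_xq-2)\cdot\rk d_x\beta$ in $\GL_{n-2}$. This is $4$ where both ranks are
maximal, and $2$ on the remaining set of dimension at most one. The claim
follows.

Finally, choose $h$ with $h(a)\neq0$ that vanishes on $\beta(Z')$ and on the
affine part of the image of $X'$.
\end{proof}

\subsection{Patching the local trivializations}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
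If $d=1$, then $\Sigma(q)$ is empty. So $q$ is an embedding, and
Lemma~\ref{lem:shear}\,$ii)$ with $R=\CC$ gives the result. Assume $d\geq2$.

Apply Lemma~\ref{lem:momenta} to $q$ and $p\cdot dq$. For $\sigma\in\Sigma(q)$,
the vectors $\Delta_\sigma p$ and $\Delta_\sigma p'$ are non-zero, because
$(q,p)$ and $(q,p')$ are embeddings. Consider the condition on
$p''\in\mathcal A$ that $\Delta_\sigma p''$ is a multiple of one of them. It has
codimension $n-1>d-m$ for a pair, and at least $m>d-m-1$ for a tangent line. So
a generic $p''$ satisfies it for no $\sigma$. By symmetry it suffices to show
that $(q,p)$ and $(q,p'')$ are equivalent.

Put $\delta=p''-p$ and choose $g\in A$ with $\delta\cdot dq=dg$. The vectors
$\Delta_\sigma p$ and $\Delta_\sigma\delta$ are linearly independent for all
$\sigma\in\Sigma(q)$. Make the generic linear change of Lemma~\ref{lem:base},
and define $f_\theta$ by~\eqref{eq:ftheta}. For a subalgebra
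$R\subseteq\CC[Q]$ put
\[
	\mathfrak a(R)=\{\,c\in R \mid f_\theta\text{ and }f_{\theta+c\eta}
	\text{ are equivalent for all }\theta,\eta\in R\,\} \, .
\]
This is an ideal of $R$. We show that it is the unit ideal for
$R_0=\CC[Q_1,Q_2]$.

Let $a\in\CC^2$, and take the coordinates and the polynomial $h$ given by
Lemma~\ref{lem:base}. Formula~\eqref{eq:ftheta} is compatible with linear
changes, so this does not alter $\mathfrak a(R_0)$. By Lemmas~\ref{lem:local}
and~\ref{lem:patch}, every maximal ideal of $B$ that contains $\mathfrak a(B)$
contains $h$. Hence a power of $h$ lies in
$\mathfrak a(B)\cap R_0\subseteq\mathfrak a(R_0)$. So $a$ is not a zero of
$\mathfrak a(R_0)$.

Since $a$ was arbitrary, $1\in\mathfrak a(R_0)$. Therefore $f_0=(q,p)$ and
$f_1=(q,p'')$ are equivalent.
\end{proof}

\section{Embeddings of the affine line}\label{sec:line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
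Let $A=\CC[t]$. We show that every embedding is equivalent to
$t\mapsto(t,0,\dots,0)$. All $1$-forms on $\CC$ are exact, so for $n\geq3$ this
follows from Theorem~\ref{thm:main}. For $n=1$, the Abhyankar--Moh--Suzuki
Theorem gives a polynomial automorphism that transforms the embedding into
$t\mapsto(t,0)$. Its Jacobian determinant is constant, and rescaling $P_1$ makes
it equal to $1$.

Let $n=2$, and write $q=(b,u)$ and $p=(w,v)$. The directions of the secants and
tangents of the curve form a subset of $\PP^3$ of dimension at most two. After
a generic element of $\Sp_4$, the function $b$ is therefore non-constant and
$(b,u,v)$ is an embedding. So the fibers of $b$ are finite subschemes of the
$(u,v)$-plane. We first arrange that
\begin{equation}\label{eq:sum}
	A=\CC[b,u]+\CC[b]\,v \, .
\end{equation}

Let $(u_i,v_i)$ be the points of the geometric generic fiber of $b$. After a
generic element of $\SL_2(\CC)$ acting on $(u,v)$, the $u_i$ are distinct. The
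shear $v\mapsto v+c_1u^2+c_2u^3$ changes the slope of the line through the
$i$-th and $j$-th points by
\[
	c_1(u_i+u_j)+c_2(u_i^2+u_iu_j+u_j^2) \, .
\]
The coefficients of $c_1$ and $c_2$ determine the unordered pair $\{i,j\}$. So
for generic $(c_1,c_2)\in\CC^2$, different pairs have different slopes. Thus
all but finitely many fibers of $b$ are reduced and contain no two pairs that
span the same direction.

Apply another generic element of $\SL_2(\CC)$. Then $u$ embeds each of the
finitely many exceptional fibers, since their tangent spaces have dimension at
most one. On any other fiber, $u$ identifies at most one pair of points, and
$v$ separates that pair. So the finitely generated $\CC[b]$-module
$A/(\CC[b,u]+\CC[b]v)$ has only zero fibers. This proves~\eqref{eq:sum}.

By~\eqref{eq:sum} there is a polynomial $F$ in one variable with
$t-w-F'(b)v\in\CC[b,u]$. The automorphism
\[
	(Q_1,Q_2,P_1,P_2)\mapsto\big(Q_1,\ Q_2-F(Q_1),\ P_1+F'(Q_1)P_2,\ P_2\big)
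\]
preserves $\lambda$ and does not change the algebra $\CC[b,u]$. After applying
it we have $t-w\in\CC[b,u]$. A shear now gives $w=t$, and the first swap gives
$q_1=t$. By Lemma~\ref{lem:shear}\,$i)$ we may assume that $q=(t,0)$. Since
$p\cdot dq$ is exact, Lemma~\ref{lem:shear}\,$ii)$ then gives $p=0$.
\end{proof}

\begin{thebibliography}{BCW77}

\bibitem[AM75]{AM}
S.~S. Abhyankar and T.~T. Moh, \emph{Embeddings of the line in the plane},
J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem[AG90]{AG}
V.~I. Arnold and A.~B. Givental, \emph{Symplectic geometry}, Dynamical Systems
IV, Encyclopaedia Math. Sci., vol.~4, Springer, Berlin, 1990.

\bibitem[BCW77]{BCW}
H.~Bass, E.~H. Connell, and D.~L. Wright, \emph{Locally polynomial algebras are
symmetric algebras}, Invent. Math. \textbf{38} (1976/77), 279--299.

\bibitem[BMS89]{BMS}
S.~Bloch, M.~P. Murthy, and L.~Szpiro, \emph{Zero cycles and the number of
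generators of an ideal}, M\'em. Soc. Math. France \textbf{38} (1989), 51--74.

\bibitem[BS83]{BS}
S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic
cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[EG92]{EG}
Y.~Eliashberg and M.~Gromov, \emph{Embeddings of Stein manifolds of dimension
$n$ into the affine space of dimension $3n/2+1$}, Ann. of Math. (2)
\textbf{136} (1992), 123--135.

\bibitem[FvS19]{FS}
P.~Feller and I.~van Santen, \emph{Uniqueness of embeddings of the affine line
into algebraic groups}, J. Algebraic Geom. \textbf{28} (2019), 649--698.

\bibitem[Giv86]{Gi}
A.~B. Givental, \emph{Lagrangian imbeddings of surfaces and unfolded Whitney
umbrella}, Funct. Anal. Appl. \textbf{20} (1986), 197--203.

\bibitem[Gro86]{Gr}
M.~Gromov, \emph{Partial differential relations}, Springer, Berlin, 1986.

\bibitem[JJ08]{JJ}
S.~Janeczko and Z.~Jelonek, \emph{Polynomial symplectomorphisms}, Bull. Lond.
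Math. Soc. \textbf{40} (2008), 108--116.

\bibitem[Jel87]{Je}
Z.~Jelonek, \emph{The extension of regular and rational embeddings}, Math. Ann.
\textbf{277} (1987), 113--120.

\bibitem[Kal91]{Ka}
S.~Kaliman, \emph{Extensions of isomorphisms between affine algebraic
subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc.
\textbf{113} (1991), 325--334.

\bibitem[Kal20]{Ka2}
S.~Kaliman, \emph{Extensions of isomorphisms of subvarieties in flexible
varieties}, Transform. Groups \textbf{25} (2020), 517--575.

\bibitem[Kle74]{Kl}
S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio
Math. \textbf{28} (1974), 287--297.

\bibitem[Kra96]{Kr}
H.~Kraft, \emph{Challenging problems on affine $n$-space}, Ast\'erisque
\textbf{237} (1996), 295--317.

\bibitem[Qui76]{Qu}
D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math.
\textbf{36} (1976), 167--171.

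\bibitem[Sri91]{Sr}
V.~Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann.
\textbf{289} (1991), 125--132.

\bibitem[Suz74]{Su}
M.~Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables
complexes, et automorphismes alg\'ebriques de l'espace $\mathbf{C}^2$},
J. Math. Soc. Japan \textbf{26} (1974), 241--257.

\bibitem[ZC]{ZC}
\emph{Zero-cycles and inequivalent embeddings of smooth affine varieties into
affine space}, preprint, arXiv:2612.48752.

\end{thebibliography}
\end{document}
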